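\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A characterization of initial traces and exact solvability thresholds\\
for a semilinear heat equation with the Dirichlet condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize, for every $p>1$, the initial traces of nonnegative solutions to $\partial_tu=\Delta u+u^p$ on a half space with zero Dirichlet data. One explicit inequality for a weighted Wolff potential is necessary for solvability, and the same inequality with a smaller constant is sufficient. This solvability criterion also holds in uniformly $C^2$ domains and in bounded Lipschitz domains. At the critical exponents we find the best constants in the necessary condition and in the sufficient condition, and we show that they are different. For an isolated singularity we close this gap by reducing solvability to a scalar integral equation. This gives the exact coefficients of the optimal logarithmic singularities.
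\end{abstract}

\noindent{\it MSC:} 35K58, 35A01, 35A21, 31C45

\noindent{\it Keywords:} initial trace, semilinear heat equation, Wolff potential, optimal singularity

\section{Introduction}
Let $N\ge1$, $p>1$, and let $\Omega$ be a domain in $\R^N$. We study nonnegative solutions to
\begin{equation}\tag{P}\label{P}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u+u^p,\quad & x\in\Omega,\ t>0,\\
u=0, & x\in\partial\Omega,\ t>0,\\
h(x)u(x,0)=\mu, & x\in\Ob,
\end{array}
\right.
\end{equation}
where $\mu$ is a nonnegative Radon measure on $\Ob$ and the weight $h$ describes the boundary decay of the heat kernel. The model case is the half space $\R^N_+:=\{x_N>0\}$ with $h(x)=x_N$. There, by a theorem of Hisa, Ishige, and Takahashi \cite[Theorem 1.1]{HIT}, $x_Nu(\cdot,t)$ has an initial trace $\mu$ for every nonnegative solution $u$ of the first two equations, and $u$ solves \eqref{P} with this $\mu$. Describing the initial traces is therefore the same as deciding when \eqref{P} is solvable. We have three aims:
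\begin{itemize}
\item[(O1)] to give one explicit condition on $\mu$ that is both necessary and sufficient, up to the value of a constant, for all $p>1$;
\item[(O2)] to find the best constants at the critical exponents, and to decide whether they agree;
\item[(O3)] to compute exact thresholds for isolated singularities at these exponents.
\end{itemize}
Throughout, $p_d:=1+2/d$, $q:=1/(p-1)$, and $p':=p/(p-1)$.

\subsection{Known results}
Let $\Omega=\R^N_+$. By \cite[Theorem 1.2]{HIT}, solvability of \eqref{P} up to time $T$ implies the following for $\sigma<\sqrt T$.
\begin{itemize}
\item[(F1)] $\mu(B(z,\sigma))\le C(z_N+\sigma)\sigma^{N-2q}$ for $z\in\Ob$.
\item[(F2)] $\mu(B(z,\sigma))\le C[\log(e+\sqrt T/\sigma)]^{-q}$ if $p=p_{N+1}$ and $z\in\partial\Omega$. The same bound holds for $z_N^{-1}\mu(B(z,\sigma))$ if $p=p_N$ and $z_N\ge3\sigma$.
\item[(F3)] $\mu(\partial\Omega)=0$ if $p\ge2$.
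\end{itemize}
Hisa and Ishige \cite{HI24} refined these estimates and extended them to uniformly $C^2$ domains. In both papers a necessary and sufficient condition is obtained for $p<p_{N+1}$, and for $p<p_N$ when $\mu$ is supported away from the boundary. In the remaining cases the sufficient conditions are stronger than the necessary ones. They do show that certain model singularities have a finite positive threshold coefficient, but they do not give its value. For the interior singularity at $p=p_N$, Torebek \cite{T1} recently obtained an explicit upper bound for this coefficient.

More is known in $\R^N$. See \cite{HI18,IIK,TY} for conditions of the above type. Global solvability for $p>p_N$ has been characterized by capacities; see Baras and Pierre \cite{BP}, Nguyen \cite{Ng}, and Diebou and Phuc \cite{DP}. The paper \cite{BP} also contains a general duality criterion, which has to be checked on all space-time test functions. For elliptic equations, characterizations by capacities and testing conditions are due to Kalton and Verbitsky \cite{KV}, and to \cite{BHNV} for boundary data. They build on the theory of trace inequalities in \cite{HW,KS,MV}. Our condition in (O1) is modelled on these works.

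\subsection{Notation and definition of solutions}
Let $B(x,r)$ be the open ball in $\R^N$, $B_\Omega(x,r):=B(x,r)\cap\Ob$, and $Q_T:=\Omega\times(0,T)$. Let $\M$ be the set of nonnegative Radon measures on $\Ob$, extended by zero to $\R^N$. We write $G$ for the minimal Dirichlet heat kernel of $\Omega$, and $\Gamma_N(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. For $h\in C(\Ob)$ with $h>0$ in $\Omega$, put
\[
H(x,r):=\sup_{B_\Omega(x,r)}h,\qquad K(x,y,t):=G(x,y,t)/h(y).
\]
We assume that there are $R_*\in(0,\infty]$, $\ell\ge0$, and $C_*\ge1$ with the following properties.
\begin{itemize}
\item[(A1)] $H(x,\rho)\le C_*((\rho+|x-y|)/r)^{\ell}H(y,r)$ for $x,y\in\Ob$ and $0<r\le\rho<R_*$.
\item[(A2)] $\int_{B(x,r)\cap\Omega}h\,dy\ge C_*^{-1}r^NH(x,r)$ for $x\in\Ob$ and $0<r<R_*$.
\item[(A3)] $K$ extends continuously to $\Omega\times\Ob\times(0,R_*^2)$, and on this set
\[
C_*^{-1}e^{-C_*|x-y|^2/t}\le t^{N/2}H(x,\sqrt t)H(y,\sqrt t)\frac{K(x,y,t)}{h(x)}\le C_*e^{-|x-y|^2/(C_*t)}.
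\]
\end{itemize}
These hold in $\R^N_+$ with $h=x_N$, $H=x_N+r$, and $R_*=\infty$. They hold in uniformly $C^2$ domains with $h={\rm dist}(\cdot,\partial\Omega)$ and some $R_*>0$. For both cases see \cite[Section 1.1 and Remark 1.1]{HI24}. By the kernel and boundary Harnack estimates of \cite{LS,GS}, they also hold in bounded Lipschitz domains, with $h$ the first eigenfunction, and above a Lipschitz graph, with $h$ the harmonic profile and $R_*=\infty$. Set
\[
[K(t)\mu](x):=\int_{\Ob}K(x,y,t)\,d\mu(y),\qquad
\G[f](x,t):=\int_0^t\!\!\int_\Omega G(x,y,t-s)f(y,s)\,dy\,ds.
\]
We use the notion of solution of \cite{HIT}.

\begin{definition}
Let $0<T\le R_*^2$, and let $u\ge0$ be measurable and finite a.e.\ in $Q_T$. We call $u$ a solution to \eqref{P} in $Q_T$ if $u=K(t)\mu+\G[u^p]$ a.e.\ in $Q_T$, and a supersolution if this holds with ``$\ge$''. We call $\mu$ solvable if a solution exists for some $T>0$, and we put
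\[
\kappa_*(\mu):=\sup\{\kappa\ge0:\kappa\mu\mbox{ is solvable}\}.
\]
\end{definition}

For $\nu\in\M$ and $x\in\Ob$ we define a density, a Wolff potential, and an energy by
\[
\delta_\nu(x,r):=\frac{\nu(B(x,r))}{r^NH(x,r)},\qquad
W_\sigma\nu(x):=\int_0^\sigma\delta_\nu(x,r)^{p-1}r\,dr,\qquad
\E_\sigma(\nu):=\int W_\sigma\nu\,d\nu.
\]
With the convention $0/0=0$, let
\[
[\mu]_R:=\sup_{z\in\Ob,\ 0<\sigma<R}\frac{\E_\sigma(\mu|_{B(z,\sigma)})}{\mu(B(z,\sigma))},\qquad
[\mu]_0:=\lim_{R\to+0}[\mu]_R.
\]
In the half space, $[\mu]_R\le\gamma$ means that
\[
\int_B\int_0^\sigma\left(\frac{\mu(B\cap B(x,r))}{(x_N+r)\,r^N}\right)^{p-1}r\,dr\,d\mu(x)\le\gamma\,\mu(B)
\]
for all $B=B_\Omega(z,\sigma)$ with $z\in\Ob$ and $\sigma<R$.

\subsection{Main results}
The first theorem achieves (O1).

\begin{theorem}\label{T1}
Assume {\rm(A1)--(A3)} and let $p>1$. There are $\gamma_1,\gamma_2>0$, depending only on $N$, $p$, $\ell$, and $C_*$, such that the following hold for all $\mu\in\M$ and $0<T\le R_*^2$.
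\begin{itemize}
\item[\rm(i)] If \eqref{P} has a supersolution in $Q_T$, then $[\mu]_{\sqrt T}\le\gamma_1$.
\item[\rm(ii)] If $[\mu]_{\sqrt T}\le\gamma_2$, then \eqref{P} has a solution in $Q_T$.
\end{itemize}
\end{theorem}
In the half space the case $T=\infty$ is included. For $\Omega=\R^N$ and $h=1$ the theorem is a variant of the capacity results quoted above. Its novelty lies in the presence of a boundary.

\begin{corollary}\label{C1}
Assume {\rm(A1)--(A3)} and let $\mu\in\M$.
\begin{itemize}
\item[\rm(i)] $(\gamma_2/[\mu]_0)^q\le\kappa_*(\mu)\le(\gamma_1/[\mu]_0)^q$. Thus some positive multiple of $\mu$ is solvable if and only if $[\mu]_0<\infty$, and every multiple is solvable if and only if $[\mu]_0=0$.
\item[\rm(ii)] If \eqref{P} has a supersolution in $Q_T$, then, for $z\in\Ob$ and $\sigma<\sqrt T$,
\begin{equation}\label{ball}
\mu(B(z,\sigma))^{p-1}\int_\sigma^{\sqrt T}(r^NH(z,r))^{1-p}\,r\,dr\le C.
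\end{equation}
\item[\rm(iii)] Let $\Omega=\R^N_+$, $p_{N+1}\le p<2$, and ${\rm supp}\,\mu\subset\partial\Omega$. Then $\kappa_*(\mu)>0$ if and only if there is $C>0$ such that $\mu(E)\le C\,{\rm Cap}_{4/p-2,\,p'}(E)$ for all compact $E\subset\partial\Omega$. Here ${\rm Cap}$ is the Bessel capacity in $\R^{N-1}$.
\end{itemize}
\end{corollary}
Remark~\ref{R4} shows that Theorem~\ref{T1}~(i) contains (F1)--(F3) and is strictly stronger.

We turn to (O2). Let $\Omega=\R^N_+$ and consider the boundary and interior critical cases:
\begin{align*}
{\rm(B)}\quad&p=p_{N+1},&&\M_c:=\M,&&A:=2\int_\Omega y_N^{p+1}\Gamma_N(y,1)^p\,dy;\\
{\rm(I)}\quad&p=p_N,&&\M_c:=\{\mu\in\M:{\rm dist}({\rm supp}\,\mu,\partial\Omega)>0\},&&A:=2\int_{\R^N}\Gamma_N(y,1)^p\,dy.
\end{align*}
In case (I) we have $A=p^{-N/2}/(2\pi)$. In case (B) with $N=1$ we have $A=1/\pi$. To obtain sharp constants we replace balls by exponential weights. Put
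\[
F_\sigma[\nu](z):=\int e^{-|x-z|/\sigma}\,d\nu(x),\qquad
\Theta_R(\nu):=\sup_{z\in\R^N,\ 0<\sigma<R}\frac{F_\sigma[(W_\sigma\nu)\nu](z)}{F_\sigma[\nu](z)},
\]
and $\Theta(\nu):=\lim_{R\to+0}\Theta_R(\nu)$. This number is finite if $[\nu]_0<\infty$, by Lemma~\ref{L23}.

\begin{theorem}\label{T2}
Assume {\rm(B)} or {\rm(I)}. Let $\mu\in\M_c$ with $[\mu]_0<\infty$.
\begin{itemize}
\item[\rm(i)] If $\mu$ is solvable, then $A\,\Theta(\mu)\le 1/(p-1)$.
\item[\rm(ii)] If $A\,\Theta(\mu)<(p-1)^{p-1}/p^p$, then $\mu$ is solvable.
\item[\rm(iii)] The constant in {\rm(i)} cannot be lowered, and the constant in {\rm(ii)} cannot be raised.
\end{itemize}
\end{theorem}
In particular, no single threshold for $\Theta$ separates solvable from nonsolvable data. For $p=2$ the two constants are $1$ and $1/4$, as in Hille's nonoscillation theorem \cite{Hi}.

For (O3), fix $z_0\in\partial\Omega$ and $\zeta:=1$ in case (B), or $z_0\in\Omega$ and $\zeta:=(z_0)_N$ in case (I). Let
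\[
M(r):=\zeta^{-1}\mu(B(z_0,r)).
\]
Let $\kappa^*(M)$ be the supremum of those $\kappa\ge0$ for which some finite nondecreasing function $m\ge0$ satisfies
\begin{equation}\label{ODE}
m(r)\ge\kappa M(r)+A\int_0^rm(\rho)^p\,\frac{d\rho}{\rho}\qquad\mbox{for all small }r>0.
\end{equation}
We say that $\mu$ has an {\it isolated singularity} at $z_0$ if
\begin{equation}\tag{S}\label{S}
\lim_{\sigma\to+0}\ \sup_{x\in\Ob\setminus\{z_0\}}W_{\min\{\sigma,\,|x-z_0|/2\}}\,\mu(x)=0.
\end{equation}

\begin{theorem}\label{T3}
Assume {\rm(B)} or {\rm(I)}, and let $\mu\in\M_c$. Then $\kappa_*(\mu)\le\kappa^*(M)$, with equality if \eqref{S} holds.
\end{theorem}

\begin{corollary}\label{C2}
Assume {\rm(B)} or {\rm(I)}, and let $\mu\in\M_c$. Set
\[
a_*:=\frac{p-1}{p}\Big(\frac{q}{pA}\Big)^q,\qquad b_*:=\Big(\frac qA\Big)^q.
\]
\begin{itemize}
\item[\rm(i)] If $\mu$ is solvable, then $\limsup_{r\to+0}M(r)|\log r|^q\le b_*$ and $\liminf_{r\to+0}M(r)|\log r|^q\le a_*$.
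\item[\rm(ii)] If \eqref{S} holds and $\limsup_{r\to+0}M(r)|\log r|^q<a_*$, then $\mu$ is solvable.
\item[\rm(iii)] For each $b\in(0,b_*)$ some solvable $\mu\in\M_c$ satisfies $\limsup_{r\to+0}M(r)|\log r|^q\ge b$.
\end{itemize}
\end{corollary}
Thus $b_*$ is the best asymptotic constant in (F2) at a fixed point. The number $a_*$ gives the thresholds in the critical cases of \cite[Theorems 5.6--5.8]{HIT}; see Theorem~\ref{T5}. For example, on the half line the problem
\[
\partial_tu=\partial_x^2u+u^2,\qquad u(0,t)=0,\qquad u(x,0)=\kappa\,x^{-2}|\log x|^{-2}\chi_{(0,1/2)}(x)
\]
has a local solution if $\kappa<\pi/4$, and has none if $\kappa>\pi/4$. We do not decide solvability at the threshold itself, and we do not determine the best constants outside the cases (B) and (I).
\medskip

The proofs run as follows. For necessity we start from the pointwise inequality $\G[w^p]\le qw$ for $w=K(t)\mu$. It is a parabolic form of an inequality of Brezis and Cabr\'e \cite{BC}; see also \cite{KV,GV}. We apply it to restrictions of $\mu$. For sufficiency we replace the Gaussian factor of $K$ by an exponential one and show that this yields a supersolution. In the critical cases each single scale contributes $o(1)$ to the Wolff potential. Scales may then be shifted by any fixed factor at no cost, and so no constant is lost.

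Section~2 collects preliminary estimates. Sections~3 and~4 prove the two halves of Theorem~\ref{T1}, and Section~4 also proves Corollary~\ref{C1}. Section~5 treats the critical cases and the optimal singularities.

\section{Preliminaries}
In Sections 2--4 we assume (A1)--(A3), all radii are less than $R_*$, and the positive constants $C$, $c$ depend only on $N$, $p$, $\ell$, $C_*$ unless stated otherwise. By (A1), $H(x,\rho)$ and $H(y,r)$ are comparable when $\rho$ is comparable to $r$ and $|x-y|\le Cr$. We use this without comment. Set
\[
k(x,y,t):=\frac{h(x)\,e^{-|x-y|/\sqrt t}}{t^{N/2}H(x,\sqrt t)^2}.
\]
A Gaussian factor absorbs any power or exponential of $|x-y|/\sqrt t$. Hence (A1) and (A3) give
\begin{equation}\label{Kup}
K(x,y,t)\le\frac{Ch(x)\,e^{-c|x-y|^2/t}}{t^{N/2}\max\{H(x,\sqrt t),H(y,\sqrt t)\}^2},\qquad
K(x,y,t)\le Ce^{-c|x-y|^2/t}k(x,y,t).
\end{equation}
A {\it $\sigma$-net} is a maximal set $\{z_j\}\subset\Ob$ whose points are at distance at least $\sigma/4$ from each other. The balls $B(z_j,\sigma/4)$ cover $\Ob$, the balls $B(z_j,\sigma)$ have bounded overlap, and $\sum_je^{-c|x-z_j|/\sigma}\le C$ for all $x$. For $\nu\in\M$ put
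\[
\omega_R(\nu):=\sup_{z\in\Ob,\ 0<\sigma<R}\sigma^2\delta_\nu(z,\sigma)^{p-1},\qquad
D_\nu(y,r):=\frac{F_r[\nu](y)}{r^NH(y,r)}.
\]
Then
\begin{equation}\label{shift}
0\le W_\sigma\nu-W_{\theta\sigma}\nu\le\omega_R(\nu)\log(1/\theta)\qquad\mbox{for }\sigma<R,\ 0<\theta<1.
\end{equation}

\begin{lemma}\label{L21}
If \eqref{P} has a supersolution in $Q_T$, then it has a solution in $Q_T$ for every initial measure $\nu\le\mu$.
\end{lemma}
{\bf Proof.} The iterates $u_1:=K(t)\nu$ and $u_{j+1}:=K(t)\nu+\G[u_j^p]$ increase and lie below the supersolution. Their limit is a solution. \qed

\begin{lemma}\label{L22}
Let $\nu\in\M$ be concentrated on a Borel set $E\subset\Ob$ of diameter at most $2\sigma$, and let $z\in E$. Then
\begin{gather}
\int\nu(B(x,r))^{p-1}\,d\nu(x)\ge c\,\nu(E)^p\qquad\mbox{for }r\ge\sigma/4,\label{part}\\
\sigma^2(\sigma^NH(z,\sigma))^{1-p}\nu(E)^p+\E_\sigma(\nu)\le C\E_{\sigma/2}(\nu).\label{half}
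\end{gather}
\end{lemma}
{\bf Proof.} Split $E$ into at most $C$ Borel sets $E_i$ of diameter less than $\sigma/4$. The integral in \eqref{part} is at least $\sum_i\nu(E_i)^p\ge c\,\nu(E)^p$. Integrating over $r\in(\sigma/4,\sigma/2)$, we bound the first term in \eqref{half} by $C\E_{\sigma/2}(\nu)$. A constant multiple of that term dominates $\E_\sigma(\nu)-\E_{\sigma/2}(\nu)$. \qed

\begin{lemma}\label{L23}
Let $\nu\in\M$ and $R\le R_*$.
\begin{itemize}
\item[\rm(i)] $r^2D_\nu(y,r)^{p-1}\le C\omega_R(\nu)$ for $y\in\Ob$ and $r<R$. In particular, if $\omega_R(\nu)<\infty$, then $F_r[\nu]$ is finite in $\R^N$ for $r<R$ and $\Theta_R(\nu)$ is well defined.
\item[\rm(ii)] If $[\nu]_R<\infty$, then $\omega_R(\nu)+\Theta_R(\nu)\le C[\nu]_R$.
\end{itemize}
\end{lemma}
{\bf Proof.} With an $r$-net $\{z_j\}$, condition (A1) gives
\[
F_r[\nu](y)\le C\Big(\frac{\omega_R(\nu)}{r^2}\Big)^qr^N\sum_je^{-|y-z_j|/r}H(z_j,r)
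\le C\Big(\frac{\omega_R(\nu)}{r^2}\Big)^qr^NH(y,r).
\]
This is (i). Inequality \eqref{half} for $\nu|_{B(z,\sigma)}$ gives $\omega_R(\nu)\le C[\nu]_R$. Now let $\{z_j\}$ be a $\sigma$-net. On $B_\Omega(z_j,\sigma/4)$ we have $W_{\sigma/2}\nu\le W_\sigma(\nu|_{B(z_j,\sigma)})$. So, by \eqref{shift},
\[
\int_{B(z_j,\sigma/4)}W_\sigma\nu\,d\nu\le C[\nu]_R\,\nu(B(z_j,\sigma)).
\]
Multiplying by $e^{-|z_j-z|/\sigma}$ and summing over $j$, we get $\Theta_R(\nu)\le C[\nu]_R$. \qed

\section{Necessary conditions}
\begin{proposition}\label{P31}
Assume that \eqref{P} has a supersolution in $Q_T$. Let $\nu\le\mu$ and $w:=K(t)\nu$. Then $\G[w^p]\le qw$ everywhere in $Q_T$.
\end{proposition}
{\bf Proof.} By monotone convergence we may assume that $\nu\ne0$ has compact support. Then $w$ is a positive solution of the heat equation in $Q_T$.

We first record a domination principle. Let $g\ge0$ be bounded and vanish outside a compact set $S\subset Q_T$, and let $\beta>0$. If $\G[g]\le\beta w$ on $S$, then $\G[g]\le\beta w$ in $Q_T$. Indeed, exhaust $\Omega$ by smooth bounded domains $\Omega_j$, with corresponding operators $\G_j\uparrow\G$. For large $j$, the function $\G_j[g]$ is continuous, solves the heat equation off $S$, and vanishes on the lateral boundary and for small $t$. The maximum principle off $S$ gives $\G_j[g]\le\beta w$, and we let $j\to\infty$.

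Let $u$ be the supersolution and $U:=w+\G[u^p]$. Then $U$ is lower semicontinuous and $U\le u$ a.e. For $\lambda>1$ the set $E_\lambda:=\{U\le\lambda w\}$ is relatively closed in $Q_T$, and $\G[u^p]\le(\lambda-1)w$ on it. We apply the domination principle to $g=\min\{u^p,n\}\chi_S$ with compact $S\subset E_\lambda$, and let $n\to\infty$ and $S\uparrow E_\lambda$. This gives
\[
\G[u^p\chi_{E_\lambda}]\le(\lambda-1)w\quad\mbox{in }Q_T.
\]
Integrating against $p\lambda^{-p-1}\,d\lambda$ over $(1,\infty)$, we obtain $\G[u^p(w/U)^p]\le qw$. Since $u\ge U$ a.e., the claim follows. \qed

\begin{proposition}\label{P32}
Assume that \eqref{P} has a supersolution in $Q_T$, and let $\sigma<\sqrt T$. Then $\E_\sigma(\mu|_E)\le C\mu(E)$ for every Borel set $E\subset\Ob$ of diameter at most $2\sigma$.
\end{proposition}
{\bf Proof.} Let $\nu:=\mu|_E$ and $w:=K(t)\nu$. Fix $z\in E$ and $x\in\Omega\cap B(z,\sigma)$. By (A3),
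\[
w(x,\sigma^2)\le\frac{Ch(x)\nu(E)}{\sigma^NH(z,\sigma)^2},\qquad
G(x,y,\sigma^2-s)\ge\frac{c\,h(x)h(y)}{\sigma^NH(z,\sigma)^2}
\]
for $y\in\Omega\cap B(z,3\sigma)$ and $s<\sigma^2/4$. Proposition~\ref{P31} at the point $(x,\sigma^2)$ therefore yields
\begin{equation}\label{en}
\int_0^{\sigma/2}\!\!\int_{\Omega\cap B(z,3\sigma)}h(y)w(y,r^2)^p\,dy\,r\,dr\le C\nu(E).
\end{equation}
For $\xi\in E$, $r<\sigma/2$, and $y\in\Omega\cap B(\xi,r)$, condition (A3) gives
\[
K(y,\xi,r^2)\ge\frac{c\,h(y)}{r^NH(\xi,r)^2},\qquad
w(y,r^2)\ge\frac{c\,h(y)\nu(B(\xi,r))}{r^NH(\xi,r)^2}.
\]
Moreover, (A2) and H\"older's inequality give
\begin{equation}\label{hp}
\int_{\Omega\cap B(\xi,r)}h^{p+1}\,dy\ge c\,r^NH(\xi,r)^{p+1}.
\end{equation}
Writing $w^p=\int w^{p-1}K(\cdot,\xi,r^2)\,d\nu(\xi)$, we see that the inner integral in \eqref{en} is at least
\[
\int\!\!\int_{\Omega\cap B(\xi,r)}h(y)w(y,r^2)^{p-1}K(y,\xi,r^2)\,dy\,d\nu(\xi)\ge c\int\delta_\nu(\xi,r)^{p-1}\,d\nu(\xi).
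\]
Hence $\E_{\sigma/2}(\nu)\le C\nu(E)$, and \eqref{half} completes the proof. \qed

\noindent{\bf Proof of Theorem~\ref{T1} (i).} Take $E=B_\Omega(z,\sigma)$ in Proposition~\ref{P32}. \qed

\section{Sufficient conditions}
\begin{lemma}\label{L41}
Let $\omega_R(\nu)\le\gamma$ and $\Theta_R(\nu)\le\gamma$. Then, for $z\in\Ob$ and $\sigma<R$,
\[
\int_0^\sigma\!\!\int_{\Omega\cap B(z,\sigma)}h(y)D_\nu(y,r)^p\,dy\,r\,dr\le C\gamma F_\sigma[\nu](z).
\]
\end{lemma}
{\bf Proof.} Let $y\in\Omega\cap B(z,\sigma)$ and $r<\sigma$. Consider the balls $B(y,2^ir)$ with $i\ge0$ and $2^ir<\sigma/2$. If $\xi$ lies in none of them, then $r\ge\sigma/2$ or $|\xi-y|\ge\sigma/4$. In either case
\[
e^{-|y-\xi|/r}\le C(r/\sigma)^{N+\ell}e^{-|z-\xi|/\sigma}.
\]
By (A1), such points contribute at most $CD_\nu(z,\sigma)$ to $D_\nu(y,r)$. The remaining points are grouped into dyadic annuli. Since $2^{i(N+\ell)}\exp(-2^{i-1})\le C2^{-i}$, we obtain
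\[
D_\nu(y,r)\le C\sum_{i\ge0,\ 2^ir<\sigma/2}2^{-i}\delta_\nu(y,2^ir)+CD_\nu(z,\sigma).
\]
By H\"older's inequality for the sum and the substitution $\rho=2^ir$, the integral in the lemma is at most
\[
C\int_0^{\sigma/2}\!\!\int_{\Omega\cap B(z,\sigma)}h(y)\delta_\nu(y,\rho)^p\,dy\,\rho\,d\rho
+C\sigma^2D_\nu(z,\sigma)^{p-1}F_\sigma[\nu](z).
\]
The last term is at most $C\gamma F_\sigma[\nu](z)$ by Lemma~\ref{L23}~(i). Next, $h(y)\le H(y,\rho)$, and $\delta_\nu(y,\rho)\le C\delta_\nu(\xi,2\rho)$ for $\xi\in B_\Omega(y,\rho)$. Hence
\[
h(y)\delta_\nu(y,\rho)^p\le C\rho^{-N}\int_{B(y,\rho)}\delta_\nu(\xi,2\rho)^{p-1}\,d\nu(\xi).
\]
By Fubini's theorem the first term is at most
$C\int_{B(z,2\sigma)}W_\sigma\nu\,d\nu\le C\gamma F_\sigma[\nu](z)$. \qed

\begin{proposition}\label{P41}
Let $\omega_R(\nu)\le\gamma$ and $\Theta_R(\nu)\le\gamma$, and put $v(x,t):=\int k(x,y,t)\,d\nu(y)$. Then, in $Q_{R^2}$,
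\[
K(t)\nu\le Cv,\qquad v^{p-1}\le C\omega_R(\nu)\,t^{-1},\qquad\G[v^p]\le C\gamma v.
\]
\end{proposition}
{\bf Proof.} The first bound follows from \eqref{Kup}. The second follows from $v(y,s)\le D_\nu(y,\sqrt s)$ and Lemma~\ref{L23}~(i). For the third, fix $(x,t)\in Q_{R^2}$ and let $\sigma:=\sqrt t$. Note that
\begin{equation}\label{Fcomp}
F_r[\nu](y)\le e^{|x-y|/\sigma}F_\sigma[\nu](x)\qquad\mbox{for }r\le\sigma.
\end{equation}

For $s<t/2$, \eqref{Kup} gives $G(x,y,t-s)\le Ch(x)h(y)\sigma^{-N}H(x,\sigma)^{-2}e^{-c|x-y|^2/t}$. With a $\sigma$-net $\{z_j\}$, Lemma~\ref{L41} and \eqref{Fcomp} yield
\[
\int_0^{t/2}\!\!\int_\Omega G(x,y,t-s)v(y,s)^p\,dy\,ds
\le\frac{C\gamma h(x)}{\sigma^NH(x,\sigma)^2}\sum_je^{-c|x-z_j|^2/t}F_\sigma[\nu](z_j)\le C\gamma v(x,t).
\]

For $t/2<s<t$, the second bound, (A1), and \eqref{Fcomp} give
\[
v(y,s)^p\le\frac{C\gamma}{t}\,\frac{h(y)}{h(x)}\,e^{2|x-y|/\sigma}v(x,t).
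\]
By \eqref{Kup} we also have $G(x,y,\tau)h(y)/h(x)\le C\tau^{-N/2}e^{-c|x-y|^2/\tau}$. So the integral over $t/2<s<t$ is at most $C\gamma v(x,t)$ as well. \qed

\noindent{\bf Proof of Theorem~\ref{T1} (ii).} Let $[\mu]_{\sqrt T}\le\gamma_2$ and let $v$ be as above with $\nu=\mu$. By Lemma~\ref{L23} and Proposition~\ref{P41}, $v$ is finite, $K(t)\mu\le C_1v$, and $\G[v^p]\le C_2\gamma_2v$ in $Q_T$. If $(2C_1)^pC_2\gamma_2\le C_1$, then $2C_1v$ is a supersolution, and Lemma~\ref{L21} applies. \qed

\noindent{\bf Proof of Corollary~\ref{C1}.} Assertion (i) follows from $[\kappa\mu]_R=\kappa^{p-1}[\mu]_R$.

For (ii), let $E=B_\Omega(z,\sigma)$ and $\sigma<R<\sqrt T$. By \eqref{part} and Proposition~\ref{P32},
\[
c\,\mu(E)^p\int_\sigma^R(r^NH(z,r))^{1-p}\,r\,dr\le\E_R(\mu|_E)\le C\mu(E).
\]

For (iii), put $s:=4/p-2$, so that $0<sp'\le N-1$. For $x\in\partial\Omega$ we have
\[
W_1\mu(x)=\int_0^1\left(\frac{\mu(B(x,r))}{r^{N-1-sp'}}\right)^{p-1}\frac{dr}r,
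\]
the usual Wolff potential of ${\rm Cap}_{s,p'}$. Let $g_s$ be the Bessel kernel in $\R^{N-1}$. By \cite[Theorem 7.2.1]{AH}, the capacity condition holds if and only if $\|g_s*\mu|_E\|_p^p\le C\mu(E)$ for all compact $E$. By Wolff's inequality \cite[Section 4.5]{AH}, this norm is comparable to $\E_1(\mu|_E)$. So the capacity condition is equivalent to
\begin{equation}\label{allE}
\E_1(\mu|_E)\le C\mu(E)\quad\mbox{for all compact }E.
\end{equation}
By inner regularity, \eqref{allE} implies $[\mu]_1<\infty$. Conversely, let a positive multiple of $\mu$ be solvable. Fix a small $\sigma$ and a $\sigma$-net. With constants now depending on $\mu$, Proposition~\ref{P32} gives
\[
\E_{\sigma/2}(\mu|_E)\le\sum_j\E_\sigma(\mu|_{E\cap B(z_j,\sigma)})\le C\mu(E).
\]
Since $\mu(B(x,1))$ is bounded for $x\in\partial\Omega$ by \eqref{ball}, so is $W_1\mu-W_{\sigma/2}\mu$. This proves \eqref{allE}. \qed

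\begin{remark}\label{R4}
{\rm Let $\Omega=\R^N_+$. Condition (F1) is the bound $\omega_{\sqrt T}(\mu)\le C$, and (F2) follows from it and \eqref{ball}. A nonzero compactly supported measure $\nu$ on $\partial\Omega$ satisfies $\int\nu(B(x,r))^{p-1}d\nu\ge c_\nu r^{(N-1)(p-1)}$ for $r<1$. Hence $\E_\sigma(\nu)\ge c_\nu\int_0^\sigma r^{3-2p}\,dr$ for $\sigma<1$, which gives (F3).

On the other hand, let $\nu$ be an Ahlfors regular measure on a compact set. Take it of dimension $N+1-2q$ in $\partial\Omega$ if $p_{N+1}<p<2$, or of dimension $N-2q$ in $\Omega$ if $p>p_N$. Then $\kappa\nu$ satisfies (F1)--(F3) with arbitrarily small constants when $\kappa$ is small. But $W_\sigma\nu=\infty$ on ${\rm supp}\,\nu$, so no positive multiple of $\nu$ is solvable. For such examples without boundary, see \cite{TY}.}
\end{remark}

\section{The critical cases}
From now on $\Omega=\R^N_+$ and (B) or (I) holds. Constants may depend on the measures considered, but not on the small parameters $\epsilon$ and $\eta$. The symbol $o(1)$ refers to the limit of vanishing scale, with all parameters fixed. Put
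\[
I(x,r):=2r^2\int_\Omega y_NK(y,x,r^2)^p\,dy,\qquad
J(x,r):=r^2\big(r^N(x_N+r)\big)^{1-p}.
\]
Then
\[
W_\sigma\nu(x)=\int_0^\sigma\nu(B(x,r))^{p-1}J(x,r)\,\frac{dr}r.
\]
In case (B), $J=(r/(x_N+r))^{p-1}$. In case (I), $J=(x_N+r)^{1-p}$. By \eqref{Kup}, (A3), and \eqref{hp},
\begin{equation}\label{IJ}
cJ(x,r)\le I(x,r)\le2r^2\int_\Omega y_NK(y,x,r^2)^p\Big(1+\frac{|x-y|^2}{r^2}\Big)dy\le CJ(x,r).
\end{equation}

\subsection{Sharp constants}
\begin{lemma}\label{L51}
Let $x\in\Omega$, $y\in\Ob$, and $t>0$. Then
\begin{equation}\label{grad}
\sqrt t\,|\nabla_y\log K|+t\,|\partial_t\log K|\le C\Big(1+\frac{|x-y|^2}t\Big),\qquad
\sqrt t\,|\nabla_yK|+t\,|\partial_tK|\le Ck.
\end{equation}
If $0<\eta\le1/2$, $\tilde y\in\Ob$, $|\tilde y-y|\le\eta\sqrt t$, and $(1-\eta)t\le\tilde t\le t$, then
\begin{equation}\label{cont}
K(x,y,t)\,e^{-C\eta(1+|x-y|^2/t)}\le K(x,\tilde y,\tilde t)\le K(x,y,t)+C\eta\,k(x,y,t).
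\end{equation}
\end{lemma}
{\bf Proof.} The reflection formula reads
\[
K(x,y,t)=\frac{x_N}t\,\Gamma_N(x-y,t)\,g\Big(\frac{x_Ny_N}t\Big),\qquad g(\tau):=\frac{1-e^{-\tau}}\tau.
\]
We have $|g'(\tau)/g(\tau)|\le C/(1+\tau)$ and
\[
\frac{x_N}{t+x_Ny_N}\le\min\Big\{\frac{x_N}t,\frac1{y_N}\Big\}\le\frac1{\sqrt t}\Big(1+\frac{|x-y|}{\sqrt t}\Big).
\]
This proves the first estimate in \eqref{grad}, and the second follows by \eqref{Kup}. Integration along the segment from $(y,t)$ to $(\tilde y,\tilde t)$ gives \eqref{cont}. \qed

\begin{lemma}\label{L52}
Let $\nu\in\M_c$.
\begin{itemize}
\item[\rm(i)] If $[\nu]_0<\infty$, then $\omega_R(\nu)\to0$ as $R\to+0$.
\item[\rm(ii)] If $\omega_R(\nu)\to0$ as $R\to+0$, then, for fixed $\lambda,\theta>0$,
\[
\int_0^{\theta\sigma}\nu(B(x,\lambda r))^{p-1}I(x,r)\,\frac{dr}r=A\,W_\sigma\nu(x)+o(1)\quad\mbox{as }\sigma\to+0,
\]
uniformly for $x\in{\rm supp}\,\nu$.
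\end{itemize}
\end{lemma}
{\bf Proof.} (i) A positive multiple of $\nu$ is solvable. So \eqref{ball} gives, for some $R\in(0,1)$,
\[
\sigma^2\delta_\nu(z,\sigma)^{p-1}\le CJ(z,\sigma)\Big(\int_\sigma^RJ(z,r)\,\frac{dr}r\Big)^{-1}.
\]
In case (B), $J$ is nondecreasing in $r$. In case (I), $J(z,r)\ge cJ(z,\sigma)$ for $\sigma<r<R$ whenever $B(z,\sigma)$ meets ${\rm supp}\,\nu$. Thus the left-hand side is at most $C/\log(R/\sigma)$.

(ii) Here constants may depend on $\lambda$ and $\theta$. By scaling, $I(x,r/\lambda)/J(x,r)=\Phi(x_N/r)$ for some function $\Phi$, which is bounded by \eqref{IJ}. The integral in (ii) equals
\[
\int_0^{\lambda\theta\sigma}\delta_\nu(x,r)^{p-1}\Phi(x_N/r)\,r\,dr.
\]
By \eqref{shift}, it suffices to show that replacing $\Phi$ by $A$ changes it by $o(1)$.

In case (I), $K(y,x,r^2)=x_N^{-1}\Gamma_N(y-x,r^2)(1-e^{-x_Ny_N/r^2})$. This gives
\begin{equation}\label{Iint}
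I(x,r)=x_N^{1-p}\big(A+O(r/x_N)\big).
\end{equation}
Hence $|\Phi-A|\le Cr/x_N\le Cr$ on ${\rm supp}\,\nu$, and the change is $o(1)$.

In case (B), $I(x,r)=A$ for $x\in\partial\Omega$. By \eqref{grad} and \eqref{IJ}, $r|\nabla_xI|\le C$. Hence $|\Phi-A|\le C\min\{x_N/r,1\}$. The range $r>x_N$ therefore contributes at most $C\omega_{2\lambda\theta\sigma}(\nu)$. With $\rho:=\min\{x_N,\lambda\theta\sigma\}$, the remaining range contributes at most
\[
C\nu(B(x,\rho))^{p-1}\int_0^\rho\Big(\frac r{x_N}\Big)^{p-1}\frac{dr}r\le C\rho^2\delta_\nu(x,\rho)^{p-1}=o(1).
\]
This completes the proof. \qed

\noindent{\bf Proof of Theorem~\ref{T2} (i).} Let $w:=K(t)\mu$, $z\in\R^N$, and $\varphi(y):=e^{-|y-z|/\sigma}$. Let $\eta>0$ be small and $t:=\eta^2\sigma^2$. The reflection formula and \eqref{Kup} give
\[
\int_\Omega x_NK(x,y,\tau)\,dx=1,\qquad x_NK(x,y,\tau)\le C\tau^{-N/2}e^{-c|x-y|^2/\tau}.
\]
It follows that
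\[
\Big|\int_\Omega x_NK(x,y,\tau)\varphi(x)\,dx-\varphi(y)\Big|\le C\eta\,\varphi(y)\qquad\mbox{for }\tau\le t.
\]
For small $\sigma$, we multiply the inequality of Proposition~\ref{P31} at time $t$ by $x_N\varphi(x)$ and integrate. This yields
\begin{equation}\label{up}
\int_0^t\!\!\int_\Omega y_N\varphi(y)w(y,s)^p\,dy\,ds\le(1+C\eta)\,q\,F_\sigma[\mu](z).
\end{equation}
Let $s=r^2\le t$ and $\xi\in\Ob$. Then $\varphi(y)\ge\varphi(\xi)e^{-\eta|y-\xi|/r}$, and \eqref{cont} gives
\[
w(y,s)\ge\mu(B(\xi,\eta r))\,K(y,\xi,s)\,e^{-C\eta(1+|y-\xi|^2/s)}.
\]
We insert these bounds into $\varphi w^p=\int\varphi w^{p-1}K(\cdot,\xi,s)\,d\mu(\xi)$ and use $e^{-X}\ge1-X$ and \eqref{IJ}. The left-hand side of \eqref{up} is then at least
\[
(1-C\eta)\int\varphi(\xi)\int_0^{\eta\sigma}\mu(B(\xi,\eta r))^{p-1}I(\xi,r)\,\frac{dr}r\,d\mu(\xi).
\]
By Lemma~\ref{L52}, the inner integral is $AW_\sigma\mu(\xi)+o(1)$. Letting $\sigma\to0$ and then $\eta\to0$, we obtain $A\Theta(\mu)\le q$. \qed

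The next proposition yields both Theorem~\ref{T2}~(ii) and the existence part of Theorem~\ref{T3}. The measure $\nu$ plays the role of $\mu$ together with the mass created by the nonlinearity.

\begin{proposition}\label{P51}
Let $\mu,\nu\in\M_c$ and $\omega_R(\nu)\to0$ as $R\to+0$. Put $\nu_\sigma:=\mu+A(W_\sigma\nu)\nu$. Assume that, for some $\lambda>1$,
\begin{equation}\label{hyp}
\lambda F_\sigma[\nu_\sigma](z)\le F_\sigma[\nu](z)\qquad\mbox{for all }z\in\R^N\mbox{ and all small }\sigma>0.
\end{equation}
Then $\mu$ is solvable.
\end{proposition}
{\bf Proof.} Let $w:=K(t)\nu$ and let $v$ be as in Proposition~\ref{P41}. By \eqref{hyp}, $\Theta_R(\nu)\le1/A$ for small $R$. So, for small $t$, we have $w\le Cv$ and $\G[v^p]\le Cv$, and $tw^{p-1}=o(1)$ uniformly in $x$. We claim that for each $\epsilon\in(0,1/2)$ there is $T>0$ such that
\begin{equation}\label{claim}
K(t)\mu+\G[w^p]\le\lambda^{-1}w+C\epsilon v\quad\mbox{in }Q_T.
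\end{equation}
Granting this, put $U:=w+\beta v$ with $\beta>0$. Since $U^p\le\lambda w^p+C_\lambda\beta^pv^p$,
\[
K(t)\mu+\G[U^p]\le w+C(\epsilon+\beta^p)v.
\]
Choosing first $\beta$ and then $\epsilon$ small makes $U$ a supersolution. It remains to prove \eqref{claim}.

{\it Step 1: removal of tails.} For $\Lambda\ge1$ write $w=w_1+w_2$, where
\[
w_1(y,s):=\int_{B(y,\Lambda\sqrt s)}K(y,\xi,s)\,d\nu(\xi).
\]
By \eqref{Kup}, $w_2\le Ce^{-c\Lambda^2}v$. Also $w^p\le(1+\epsilon)w_1^p+C_\epsilon w_2^p$. Fix $\Lambda$ so large that $C_\epsilon\G[w_2^p]\le\epsilon v$. Now fix $(x,t)$ and put $\sigma:=\epsilon\sqrt t/\Lambda$. By the semigroup identity $\int G(x,y,t-s)w(y,s)\,dy=w(x,t)$ (see \cite[Lemma 2.3]{HIT}),
\[
\int_{\sigma^2}^t\int_\Omega G(x,y,t-s)w(y,s)^p\,dy\,ds\le o(1)\log(t/\sigma^2)\,w(x,t)=o(1)\,v(x,t).
\]

{\it Step 2: early times.} Let $s=r^2<\sigma^2$. H\"older's inequality gives
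\[
w_1(y,s)^p\le\int_{B(y,\Lambda r)}K(y,\xi,s)^p\,\nu(B(\xi,2\Lambda r))^{p-1}\,d\nu(\xi).
\]
Here $|y-\xi|\le\epsilon\sqrt t$ and $s\le\epsilon t$, so \eqref{cont} gives $G(x,y,t-s)\le y_N(K+C\epsilon k)(x,\xi,t)$. By Lemma~\ref{L52}~(ii),
\[
\int_0^{\sigma^2}\!\!\int_\Omega G(x,y,t-s)w_1(y,s)^p\,dy\,ds
\le\int(K+C\epsilon k)(x,\xi,t)\big(AW_\sigma\nu(\xi)+o(1)\big)\,d\nu(\xi).
\]
Since $\nu_\sigma\le\nu_{\sqrt t}$, hypothesis \eqref{hyp} at the scale $\sqrt t$ shows that
\begin{equation}\label{kv}
\int k(x,\xi,t)\,d\nu_\sigma(\xi)\le v(x,t).
\end{equation}
Together with Step 1 and $K\le Ck$, this gives, for small $t$,
\begin{equation}\label{step2}
[K(t)\mu](x)+\G[w^p](x,t)\le[K(t)\nu_\sigma](x)+C\epsilon v(x,t).
\end{equation}

{\it Step 3: comparison of $\nu_\sigma$ with $\nu$.} For $z\in\R^N$ let $\psi(z):=K(x,(z',|z_N|),t)$. Let $\psi_\sigma$ be the convolution of $\psi$ with the probability density proportional to $e^{-|z|/\sigma}$. Integrating \eqref{hyp} against $\psi(z)\,dz$, we get
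\[
\int\psi_\sigma\,d\nu_\sigma\le\lambda^{-1}\int\psi_\sigma\,d\nu.
\]
For $\xi\in\Ob$, \eqref{grad} gives
\[
|\psi(z)-\psi(\xi)|\le C\,\frac{|z-\xi|}{\sqrt t}\,e^{|z-\xi|/\sqrt t}\,k(x,\xi,t).
\]
As $\sigma\le\epsilon\sqrt t$, it follows that $|\psi_\sigma(\xi)-\psi(\xi)|\le C\epsilon k(x,\xi,t)$. Using \eqref{kv}, we conclude that $[K(t)\nu_\sigma](x)\le\lambda^{-1}w(x,t)+C\epsilon v(x,t)$. With \eqref{step2}, this proves \eqref{claim}. \qed

\noindent{\bf Proof of Theorem~\ref{T2} (ii).} Take $\nu:=p'\mu$. Then $\omega_R(\nu)\to0$ by Lemma~\ref{L52}~(i), and
\[
F_\sigma[\nu_\sigma]\le\frac{1+(p')^pA\Theta_R(\mu)}{p'}\,F_\sigma[\nu]\qquad\mbox{for }\sigma<R.
\]
The factor is less than $1$ exactly when $A\Theta_R(\mu)<(p-1)^{p-1}/p^p$. So Proposition~\ref{P51} applies. \qed

\subsection{Isolated singularities}
We write $\varrho=\varrho(x):=|x-z_0|$. Condition \eqref{S} is preserved by sums and multiples. It holds for $\nu\in\M_c$ if
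\begin{equation}\label{S2}
\nu(B(x,r))\le e_0(\varrho)\,(r/\varrho)^n\qquad\mbox{for }x\in\Ob,\ 0<r\le\varrho/2,
\end{equation}
where $n>0$ and $e_0$ is a bounded function with $e_0(+0)=0$. Indeed, $J(x,r)\le C$ whenever $B(x,r)$ meets ${\rm supp}\,\nu$. So the potential in \eqref{S} is at most $C(e_0(\varrho)\min\{1,\sigma/\varrho\}^n)^{p-1}$.

\begin{lemma}\label{L53}
Let $\nu\in\M_c$ satisfy \eqref{S} and $\nu(\{z_0\})=0$. Put $m(r):=\zeta^{-1}\nu(B(z_0,r))$. Then $\omega_R(\nu)\to0$ as $R\to+0$. Moreover, for fixed $\eta\in(0,1)$ and uniformly in $z\in\R^N$,
\[
F_\sigma[(W_\sigma\nu)\nu](z)\le e^{2\eta}e^{-|z-z_0|/\sigma}\,\zeta\int_0^{\eta\sigma}m(r)^p\,\frac{dr}r+o(1)F_\sigma[\nu](z).
\]
\end{lemma}
{\bf Proof.} The quantity $\sigma^2\delta_\nu(x,\sigma)^{p-1}$ is at most $CW_{2\sigma}\nu(x)$ if $\varrho\ge4\sigma$, and at most $Cm(5\sigma)^{p-1}$ otherwise. Both bounds are $o(1)$, the first by \eqref{S}. Hence $\omega_R(\nu)\to0$.

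By \eqref{S} and \eqref{shift}, for $x\ne z_0$ all scales outside $\varrho<r<\eta\sigma/2$ contribute $o(1)$ to $W_\sigma\nu(x)$. Within this range, $\nu(B(x,r))\le\zeta m(2r)$, and $J(x,r)\le e^\eta\zeta^{1-p}$ for small $\sigma$. Therefore
\[
W_\sigma\nu(x)\le e^\eta\chi_{\{\varrho<\eta\sigma\}}\int_\varrho^{\eta\sigma}m(r)^{p-1}\,\frac{dr}r+o(1).
\]
For $\varrho<\eta\sigma$ we have $e^{-|x-z|/\sigma}\le e^\eta e^{-|z-z_0|/\sigma}$. Integration in $d\nu(x)$ and Fubini's theorem complete the proof. \qed

\noindent{\bf Proof of Theorem~\ref{T3}.} Both $\kappa_*(\mu)$ and $\kappa^*(M)$ are homogeneous of degree $-1$ in $\mu$. It is thus enough to prove two implications.

{\it If $\mu$ is solvable, then $\kappa^*(M)\ge1$.} Let $u$ be a solution, and put
\[
\zeta m(r):=\mu(B(z_0,r))+\int_0^{r^2}\!\!\int_{\Omega\cap B(z_0,r)}y_Nu(y,s)^p\,dy\,ds.
\]
This is finite for small $r$, since $u$ is finite a.e.\ and $K$ is positive and continuous. Let $\eta>0$ be small. In the integral equation for $u$ at time $s=r^2$, keep only the mass counted by $m(\eta r)$. By \eqref{cont},
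\[
u(y,s)\ge\zeta m(\eta r)K(y,z_0,s)\,e^{-C\eta(1+|y-z_0|^2/s)}\quad\mbox{a.e.}
\]
We integrate $y_Nu^p$ over the region $r<\eta\rho$, $|y-z_0|<r/\eta$, which is contained in $B(z_0,\rho)\times(0,\rho^2)$. The indicator of $\{|y-z_0|\ge r/\eta\}$ is at most $\eta(1+|y-z_0|^2/s)$. Hence \eqref{IJ} gives
\[
m(\rho)\ge M(\rho)+(1-C\eta)\,\zeta^{p-1}\int_0^{\eta\rho}m(\eta r)^pI(z_0,r)\,\frac{dr}r.
\]
We have $\zeta^{p-1}I(z_0,r)=A+o(1)$; in case (I) this is \eqref{Iint}. Therefore, for small $\rho$,
\[
m(\rho)\ge M(\rho)+(1-C\eta)A\int_0^{\eta^2\rho}m(r)^p\,\frac{dr}r.
\]
This forces $m(+0)=0$. Consequently $A\int_{\eta^2\rho}^\rho m^p\,dr/r\le\eta m(\rho)$ for small $\rho$, and so
\[
(1+\eta)m(\rho)\ge M(\rho)+(1-C\eta)A\int_0^\rho m(r)^p\,\frac{dr}r.
\]
Let $\beta:=((1-C\eta)/(1+\eta))^q$. Then $\beta m$ satisfies \eqref{ODE} with $\kappa=\beta/(1+\eta)$, and this number tends to $1$ as $\eta\to0$.

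{\it If $\kappa^*(M)>1$ and \eqref{S} holds, then $\mu$ is solvable.} For some $\kappa>1$, monotone iteration gives a nondecreasing solution of \eqref{ODE} with equality. Multiplying it by $\kappa^{-1/p}$, we obtain a function $m$ with
\[
m(r)=\lambda\Big(M(r)+A\int_0^rm(\rho)^p\,\frac{d\rho}\rho\Big)\quad\mbox{for }r\le r_1,\qquad\lambda:=\kappa^{1/p'}>1.
\]
Here $r_1\in(0,\zeta/2)$ is small, and necessarily $m(+0)=0$. Let $\tilde\mu$ be the measure on $\Omega\cap B(z_0,r_1)$ with density proportional to $m(\varrho)^p\varrho^{-N}$, normalized so that
\[
\tilde\mu(B(z_0,r))=\zeta A\int_0^rm(\rho)^p\,\frac{d\rho}\rho\qquad\mbox{for }r\le r_1.
\]
It belongs to $\M_c$ and satisfies \eqref{S2} with $n=N$. So $\nu:=\lambda(\mu+\tilde\mu)$ satisfies \eqref{S}, and $\nu(B(z_0,r))=\zeta m(r)$ for $r\le r_1$. By Lemma~\ref{L53}, $\omega_R(\nu)\to0$ and
\[
AF_\sigma[(W_\sigma\nu)\nu](z)\le e^{2\eta}e^{-|z-z_0|/\sigma}\tilde\mu(B(z_0,\eta\sigma))+o(1)F_\sigma[\nu](z)
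\le e^{3\eta}F_\sigma[\tilde\mu](z)+o(1)F_\sigma[\nu](z).
\]
Thus $F_\sigma[\nu_\sigma]\le(e^{3\eta}\lambda^{-1}+o(1))F_\sigma[\nu]$. We choose $\eta$ with $e^{3\eta}<\lambda$ and apply Proposition~\ref{P51}. \qed

\begin{remark}
{\rm If $N=1$ and $p=2$, the potential in \eqref{S} is at most $\rho\,\mu(B(x,\rho))/x$, where $\rho=\min\{\sigma,x/2\}$. So \eqref{S} follows from the necessary conditions $\mu(\{0\})=0$ and $\sup_x\mu(B(x,1))/(1+x)<\infty$. In this case Theorem~\ref{T3} determines $\kappa_*(\mu)$ for every measure $\mu$.}
\end{remark}

\subsection{Optimal singularities}
We use the identities
\[
\int_0^r|\log\rho|^{-pq}\,\frac{d\rho}\rho=\frac{|\log r|^{-q}}q\quad(r<1),\qquad
a_*=\max_{b\ge0}\Big(b-\frac Aqb^p\Big).
\]
The maximum is attained at $b_0:=(q/(pA))^q$.
\medskip

\noindent{\bf Proof of Corollary~\ref{C2}.}
(i) Let $\kappa<1$. By Theorem~\ref{T3} and monotone iteration, \eqref{ODE} holds with equality on some interval $(0,r_1]$. Since $M$ is nondecreasing,
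\[
m(r)\ge m(r_0)+A\int_{r_0}^rm(\rho)^p\,\frac{d\rho}\rho\qquad\mbox{for }0<r_0<r\le r_1.
\]
Integrating this inequality gives $m(r_0)^{p-1}\log(r_1/r_0)\le q/A$. Hence $\limsup m(r)|\log r|^q\le b_*$. In particular $b:=\liminf m(r)|\log r|^q$ is finite, and \eqref{ODE} gives
\[
b\ge\kappa\liminf M(r)|\log r|^q+(A/q)b^p.
\]
Both assertions follow on letting $\kappa\to1$.

(ii) The function $m(r)=b_0|\log r|^{-q}$ satisfies \eqref{ODE} with some $\kappa>1$.

(iii) Let $\tau_j:=j!$ and $r_j:=e^{-\tau_j}$ for large $j$. Let $\mu$ have mass $\zeta b\tau_j^{-q}$ spread uniformly on each set $\Omega_j:=\Omega\cap\{r_j<\varrho<2r_j\}$, and no other mass. Then \eqref{S2} holds with $n=N$, and $M(2r_j)\ge b\tau_j^{-q}$.

Choose $b<b'<b''<b_*$. On $(r_j,r_{j-1}]$ define $m$ by $rm'=Am^p$ and $m(r_j+0)=b''\tau_j^{-q}$. On this interval
\[
m(r)^{1-p}=(b'')^{1-p}\tau_j-\frac Aq\log\frac r{r_j}\ge\Big((b'')^{1-p}-\frac Aq\Big)\tau_j>0.
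\]
Thus $m(r_{j-1})\le C\tau_j^{-q}=o(\tau_{j-1}^{-q})$. For large $j$, the jump of $m$ at $r_j$ is therefore at least $b'\tau_j^{-q}$. Since $M(r)\le\sum_{r_j<r}b\tau_j^{-q}$, the function $m$ satisfies \eqref{ODE} with $\kappa=b'/b>1$. By Theorem~\ref{T3}, $\mu$ is solvable. \qed

\noindent{\bf Proof of Theorem~\ref{T2} (iii).}
Let $\mu$ be the solvable measure just constructed, and let $\sigma_j:=r_{j-1}^2$. For $x\in\Omega_j$, the scales $4r_j<r<\sigma_j$ give
\[
W_{\sigma_j}\mu(x)\ge(1-o(1))\,b^{p-1}\tau_j^{-1}(\tau_j-2\tau_{j-1}-C)=b^{p-1}-o(1).
\]
Moreover $r_j/\sigma_j\to0$, and
\[
F_{\sigma_j}[\mu](z_0)\le\sum_{i\ge j}\mu(\Omega_i)+Ce^{-1/r_{j-1}}=(1+o(1))\,\mu(\Omega_j).
\]
Hence $\Theta(\mu)\ge b^{p-1}$. Since $Ab^{p-1}\to q$ as $b\to b_*$, the constant in (i) cannot be lowered.

Next let $\mu\in\M_c$ satisfy \eqref{S} and $M(r)|\log r|^q\to a>a_*$. Theorem~\ref{T5} below exhibits such measures. By Corollary~\ref{C2}, $\mu$ is not solvable but a small multiple of it is, so $[\mu]_0<\infty$. We have
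\[
\int_0^{\eta\sigma}M(r)^p\,\frac{dr}r=(1+o(1))\frac{a^{p-1}}qM(\eta\sigma),\qquad
e^{-|z-z_0|/\sigma}\zeta M(\eta\sigma)\le e^\eta F_\sigma[\mu](z).
\]
So Lemma~\ref{L53} gives $\Theta(\mu)\le a^{p-1}/q$. As $a\to a_*$, the number $Aa^{p-1}/q$ tends to $(p-1)^{p-1}/p^p$. Hence the constant in (ii) cannot be raised. \qed

Finally we evaluate the thresholds whose existence was shown in \cite[Theorems 5.6--5.8]{HIT} for the critical exponents. Let $|{\mathbb B}^{N-1}|$ be the volume of the unit ball of $\R^{N-1}$, with $|{\mathbb B}^0|=1$, and let $|{\mathbb S}^{d}|$ be the area of the unit $d$-sphere.

\begin{theorem}\label{T5}
Let $L(\varrho):=|\log\varrho|^{-q-1}\chi_{(0,1/2)}(\varrho)$.
\begin{itemize}
\item[\rm(i)] If $p=p_N$, $z_0\in\Omega$, and $d\mu=x_N\varrho^{-N}L(\varrho)\,dx$, then
\[
\kappa_*(\mu)=\frac{qa_*}{|{\mathbb S}^{N-1}|}=\frac N{(N+2)\,|{\mathbb S}^{N-1}|}\Big(\pi N\,p^{\frac N2-1}\Big)^{\frac N2}.
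\]
\item[\rm(ii)] If $p=p_{N+1}$, $z_0\in\partial\Omega$, and $d\mu=x_N\varrho^{-N-1}L(\varrho)\,dx$, then $\kappa_*(\mu)=qa_*/|{\mathbb B}^{N-1}|$.
\item[\rm(iii)] If $N\ge2$, $p=p_{N+1}$, $z_0\in\partial\Omega$, and $d\mu=\varrho^{-N+1}L(\varrho)\,dx'$ on $\partial\Omega$, then $\kappa_*(\mu)=qa_*/|{\mathbb S}^{N-2}|$.
\end{itemize}
\end{theorem}
{\bf Proof.} Convex combinations of supersolutions are supersolutions, and every bounded initial function is solvable. So adding $x_Nf\,dx$ with bounded $f\ge0$ does not change $\kappa_*$. In (i) we may therefore restrict $\mu$ to a small ball around $z_0$, so that $\mu\in\M_c$.

Each of the three measures satisfies \eqref{S2}, with $n=N$, $N$, and $N-1$, respectively. In polar coordinates, $qM(r)|\log r|^q$ tends to $|{\mathbb S}^{N-1}|$, $|{\mathbb B}^{N-1}|$, and $|{\mathbb S}^{N-2}|$, respectively. Corollary~\ref{C2}~(i) and (ii) give the result. \qed

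\begin{remark}
{\rm (1) For $N=1$, assertion (ii) gives $\kappa_*=\pi/4$. For $p=2$ and any $N$, the data $\kappa x_N^{-2}|\log x_N|^{-2}\chi_{\{x_N<1/2\}}$ have the same threshold, because the iterates in Lemma~\ref{L21} do not depend on $x'$.

(2) The value in (i) is also the threshold for $u(\cdot,0)=\kappa\varrho^{-N}L(\varrho)$ in any bounded domain $\Omega'\ni z_0$. This determines the critical coefficient estimated in \cite{T1}. Indeed, after a translation $\Omega'\subset\R^N_+$, and a solution in the half space restricts to a supersolution in $\Omega'$. Conversely, the first half of the proof of Theorem~\ref{T3} needs the lower bound for the heat kernel only at times comparable to $s$ and at points within distance $\sqrt s/\eta$ of $z_0$. There the ratio of the two heat kernels tends to $1$ as $s\to0$.}
\end{remark}

\end{document}
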